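\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cR}{\mathcal R}
\newcommand{\tF}{\widetilde F}

\title[Higher order KdV type equations]{Global regularity, unconditional well-posedness and non-uniqueness for higher order KdV type equations with periodic boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

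\begin{abstract}
We study Hamiltonian KdV type equations of any order $2j+1\ge7$ on the torus, without assuming integrability. We prove that smooth solutions are global, that local solutions exist for all data in $H^{j-1}$, and that the problem is unconditionally well-posed in $H^s$ for $s\ge(3j-5)/2$. This is optimal for order seven and covers the energy space $H^j$ for orders seven, nine and eleven. For large orders, well-posedness in the energy space is false: for every $\theta<5/4$ and all large $j$, we construct an equation with two different global solutions in $C(\R:H^{\theta j})$ which have the same datum and are both strong limits of smooth solutions.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{align}
&\p_tu=\p_xH'(u),\qquad H(u)=\int_\T\Big\{\frac12(\p_x^ju)^2+P(u)\Big\}\,dx,\label{eq}\\
&u(0,x)=\vp(x),\label{ini}
\end{align}
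for real functions on $\T=\R/2\pi\Z$, with normalized measure. Here $P$ is any real linear combination of monomials
\[
\p_x^{a_1}u\cdots\p_x^{a_p}u,\qquad p\ge2,\quad a_1+\dots+a_p\le\min\{2j-2,\ 2j+4-2p\}.
\]
Thus \eqref{eq} is the $j$-th equation of the KdV hierarchy, with arbitrary coefficients in its Hamiltonian and arbitrary lower order terms.

The case $j=2$ has been studied in detail. Kato and Tsugawa \cite{KT} proved unconditional well-posedness of the fifth order KdV type equations in $H^s(\T)$ for $s\ge1$, and deduced global well-posedness in the energy space in the Hamiltonian case. McConnell \cite{Mc} obtained conditional well-posedness for $s>35/64$. For the integrable equations see \cite{KM,KaP}.

Much less is known for non-integrable equations with $j\ge3$, whose nonlinearity loses $2j-1$ derivatives. Kenig and Pilod \cite{KP} treated higher order equations by modified energies, locally in time and for $s>4j-9/2$. This is far above the energy space, so it does not decide whether smooth solutions are global. Global results are known for nonlinearities such as $\p_x(u^2)$, which lose one derivative \cite{HK}. Some structure has to be assumed, since Tsugawa \cite{T} showed that divergence form and KdV scaling do not ensure local existence on $\T$. Our first result is the following.

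\begin{thm}\label{thm1}
Let $j\ge3$ and $R\ge1$. There is $T=T(R)>0$ such that the following hold for every $s\ge j-1$, with $\mathcal B=\{\vp\in H^s(\T):\|\vp\|_{H^{j-1}}<R\}$.

(i) For $\vp\in\mathcal B$, the problem \eqref{eq}--\eqref{ini} has a solution in $C([-T,T]:H^s)$. Every solution in $C([-T,T]:H^{j-1})$ belongs to this space.

(ii) If $s\ge(3j-5)/2$, the solution is unique and depends continuously on $\vp\in\mathcal B$.

(iii) For every $\vp$ in a dense $G_\de$ subset of $\mathcal B$, the solution is unique, and it is the limit in $C([-T,T]:H^s)$ of any sequence of solutions whose data converge to $\vp$ in $H^s$.
\end{thm}

\begin{rem}
The right-hand side of \eqref{eq} extends to a continuous map from $H^{j-1}$ to distributions (Lemma \ref{lem_prod}), and solutions are understood in this sense. For $P=u(\p_x^{j-1}u)^2$ it contains $\p_x(\p_x^{j-1}u)^2$, which has no meaning below $H^{j-1}$. Hence (i) and (iii) reach the lowest index at which all the equations make sense, and so does (ii) for $j=3$. This is the notion of optimality used in \cite{KT}.
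\end{rem}

Since $H$ and the $L^2$ norm are conserved by smooth solutions, we obtain global results.

\begin{cor}\label{cor}
Let $j\ge3$. Smooth data have global smooth solutions. Every $\vp\in H^s$ with $s\ge j$ has a solution in $C(\R:H^s)$ which conserves $H$ and the $L^2$ norm. The problem is globally and unconditionally well-posed for $s\ge\max\{j,(3j-5)/2\}$, and in particular in the energy space if $j=3,4,5$.
\end{cor}

One might expect well-posedness in the energy space for every $j$. Our second result shows that this is false, and that uniqueness can fail at almost $j/4$ derivatives above the energy space.

\begin{thm}\label{thm2}
Let $1\le\theta<5/4$ and let $j$ be sufficiently large. There are $c_0,\dots,c_{j-1}\in\R$ such that \eqref{eq} with
\begin{equation}\label{example}
H(u)=\frac12\int_\T\Big\{(\p_x^ju)^2+\sum_{q<j}c_q(\p_x^qu)^2+u^3(\p_x^{j-4}u)^2\Big\}\,dx
\end{equation}
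has two different solutions in $C(\R:H^{\theta j}(\T))$ with the same initial datum. Both are limits of smooth solutions in $H^{\theta j}$, locally uniformly in time. In particular, both conserve $H$ and the $L^2$ norm.
\end{thm}

So the uniqueness threshold for the class \eqref{eq} lies between $(5/4-o(1))j$ and $(3j-5)/2$. We do not determine it exactly, and we do not find the first order at which uniqueness fails in the energy space.

We now explain the proofs. Differentiation by parts is a standard way to recover derivatives \cite{TT,BIT}. It is applied three times in \cite{KT} and infinitely often in \cite{GKO}. To treat all orders at once, we use Treschev's continuous averaging \cite{Tr} to construct a single canonical transformation, valid for large data, which removes the non-resonant terms of every degree. The equation becomes
\[
\p_tz_k=i\nu_k(z)z_k+\cR_k(z),
\]
where $\nu_k$ is real and $\cR$ loses no derivative. This gives existence and persistence of regularity.

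For $j=2$, the unbounded nonlinear part of $\nu_k$ is proportional to $k$, and it is removed in \cite{KT} by a translation. For $j\ge3$ it can be as large as $k^{2j-3}$, and it amplifies differences of solutions. We bound it by a cancellation which extends the cubic one in \cite{KT}. We then estimate the differences of the actions $|z_k|^2$ separately from those of $z_k$, as is done for the mKdV equation in \cite{TT,MPV}.

Theorem \ref{thm2} exploits this amplification. Put $n=2j+1$ and ignore bounded terms in exponents. Take four modes of frequency about $N$ and amplitude $N^{-\sigma}$ which pass through a resonance. At the passage, $\sum|k|^n|z_k|^2$ jumps by about $N^{3n/2-4\sigma}$, with a sign which depends on their phase. This is the scattering on a resonance known from slow-fast systems \cite{N}. The jump perturbs the low modes, and through $\nu_k$ they shift the phase of another quadruple by about $N^{5n/2-4\sigma}$. If $\sigma<5n/8$, the shift is large and can reverse the next jump. We arrange infinitely many passages at times accumulating at $t=0$.

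Finally, we fix some notation. We put $n=2j+1$ and write $u=\sum u_ke^{ikx}$. The relation $A\lesssim B$ means $A\le CB$. In estimates for $p$-tuples of frequencies it means $A\le Cp^CB$. Such factors will be absorbed by exponential decay in $p$.

\section{notations and preliminary lemmas}

In this section we introduce power series and prove two elementary lemmas.

The mean of $u$ is conserved, and subtracting it only changes the coefficients of $P$. We therefore work with functions of mean zero and put $\|u\|_{H^s}=\||k|^su_k\|_{l^2}$. All constants are uniform for bounded means.

Let $\Gamma_p$ be the set of $\bk\in(\Z\setminus\{0\})^p$ with $k_1+\dots+k_p=0$. We put $z^\bk=z_{k_1}\cdots z_{k_p}$ and $|\bk|=\sum|k_a|$. We denote by $N_1\ge N_2\ge\cdots$ the ordered absolute values of the entries, with $N_a=1$ for $a>p$. Note that $N_1\le pN_2$. A tuple is \emph{paired} if both $N_1$ and $-N_1$ are among its entries.

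A \emph{series} is a formal sum $f=\sum_p\sum_{\Gamma_p}f(\bk)z^\bk$ whose symbol is symmetric and satisfies $f(-\bk)=\overline{f(\bk)}$. We put
\[
X_f(z)_k=ik\,\p f/\p z_{-k},\qquad\{f,g\}=Df\cdot X_g.
\]
The contribution of the degrees $p$ and $q$ to the symbol of $\{f,g\}$ is the symmetrization of
\begin{equation}\label{bracket}
ipq\,k\,f(\ba,k)\,g(\bb,-k),\qquad(\ba,\bb)\in\Gamma_{p+q-2},\quad k=\textstyle\sum\bb.
\end{equation}

We write $H=H_2+W$, where $H_2$ is quadratic. Then $X_{H_2}=A$, where $(Az)_k=i\omega(k)z_k$ and $\omega$ is a real odd monic polynomial of degree $n$. The series $W$ is finite, its symbols are polynomials, and
\begin{equation}\label{W}
|W(\bk)|\le CN_1^{n-3}\quad(p=3),\qquad|W(\bk)|\le CN_1^{n-5}\quad(p\ge4).
\end{equation}
The phase function is $\Omega(\bk)=\sum\omega(k_a)$, so that $\{f,H_2\}$ has symbol $i\Omega f$. If $k_1k_2<0$, $|k_1|\ge|k_2|$ and $|k_1|$ is large, then
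\begin{equation}\label{two}
|\omega(k_1)+\omega(k_2)|\ge\tfrac12|k_1+k_2||k_1|^{n-1}.
\end{equation}

\begin{lem}\label{lem_phase}
There is $c>0$ such that the following hold for $\bk\in\Gamma_p$, $p\ge3$, with $N_1\ge1/c$.

(i) If $pN_4\le cN_3$, then $|\Omega|\ge cN_1^{n-1}N_3$.

(ii) If $\bk$ is unpaired and $|\Omega|\le N_1^{n-1}/4$, then $N_1^{n-1}\lesssim N_4^{n-1}N_5$.
\end{lem}

\begin{proof}
Order the entries by decreasing absolute value.

(i) The entries $k_2,k_3$ have the same sign, since otherwise $|k_1|<|k_2|$. Hence
\[
|\omega(k_2+k_3)-\omega(k_2)-\omega(k_3)|\ge nN_2^{n-1}N_3-CN_1^{n-3}N_3,
\]
and $N_2\ge N_1/3$. The left-hand side differs from $|\Omega|$ by at most $CpN_4N_1^{n-1}$.

(ii) By (i) we have $N_3\lesssim N_4$, so we may assume $N_1>pN_3$. Then $k_1k_2<0$ and $a=|k_1+k_2|\ge1$. Put $k_4=0$ if $p=3$. Since $|k_3+k_4|\le a+pN_5$, \eqref{two} gives $aN_1^{n-1}\lesssim N_3^{n-1}(a+N_5)\le2aN_3^{n-1}N_5$.
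\end{proof}

\begin{lem}\label{lem_prod}
If $s\ge1$ and $s_1,s_2\le s$, then
\[
\sum_{\Gamma_p}N_1^{s_1+s_2}\prod_a|f^a_{k_a}|\lesssim2^p\|f^1\|_{H^{s_1}}\|f^2\|_{H^{s_2}}\prod_{a\ge3}\|f^a\|_{H^s}.
\]
In particular, $X_W:H^s\to H^{-s-1}$ is continuous for $s\ge j-1$.
\end{lem}

\begin{proof}
After normalizing the functions in $l^2$, the multiplier is at most $N_1^{2s}\prod N_a^{-s}\lesssim\prod_{a\ge3}N_a^{-s}$. Apply the Schwarz inequality to the two largest entries, and use $\sum_{k\ne0}k^{-2}\le4$ for the others.
\end{proof}

A \emph{weight} is an even function $\gamma\ge1$, nondecreasing in $|k|$, such that $\gamma(ak)\le a^C\gamma(k)$ for all integers $a\ge1$. We put $\|z\|_\gamma=\|\gamma z\|_{l^2}$. Our constants depend on $\gamma$ only through this exponent. Replacing $\gamma$ by $\min\{\gamma,M\}$ and letting $M\to\infty$, we may therefore assume that these norms are finite whenever we use Gronwall's inequality.

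\section{the normal form reduction}

In this section we remove the non-resonant terms of all degrees. Let $L$ be large and put $B_p=Lp^n$. We call $\bk\in\Gamma_p$ \emph{non-resonant} if $N_1\ge B_p$ and $|\Omega|\ge\Omega_0$, and \emph{resonant} otherwise. We use two choices of the threshold $\Omega_0$ and of a majorant $w$:
\begin{align*}
\text{(A)}\quad&\Omega_0=\tfrac14N_1^{n-1}\min\{1,B_p/N_4\},&&w=N_1^{n-3}\min\{1,B_p/N_4\}^2,\\
\text{(B)}\quad&\Omega_0=N_1^{n-3},&&w=N_1^{n-9}.
\end{align*}
Setting (A) is used for Theorem \ref{thm1}. Setting (B) is used for Theorem \ref{thm2}. There $n$ is large and
\begin{equation}\label{WB}
W=\frac\e2\int_\T u^3(\p_x^{d/2}u)^2\,dx,\qquad d=n-9,\quad0<\e\le1.
\end{equation}
Let $\Pi$ be the restriction of a symbol to non-resonant tuples, and put
\[
|f|_p=\sup_{\Gamma_p}\frac{|\Pi f|}w+\sup_{\Gamma_p}\frac{|f-\Pi f|}w,\qquad\|f\|_\rho=\sum_p\rho^p|f|_p.
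\]
In both settings $\|W\|_\rho$ is bounded independently of $L$. Constants in this section do not depend on $L$.

\begin{prop}\label{prop_NF}
Let $s\ge j-1$, $R\ge1$ and $\rho=10(R+3)$. If $L$ is large enough, there are a series $Z$ and a $C^1$ diffeomorphism $\Psi$ from $\mathcal O=\{\|u\|_{H^s}<R+2\}$ onto an open subset of $H^s$ with the following properties.

(i) $\Pi Z=0$, $\|Z\|_\rho\le\|W\|_{8\rho}$ and $\|Z-(W-\Pi W)\|_\rho\le C\|W\|_{8\rho}^2$.

(ii) $\|\Psi u-u\|_{H^s}\le1/4$, the range contains the ball of radius $R+1$, and $\|\Psi u\|_\gamma\sim\|u\|_\gamma$ for every weight $\gamma$.

(iii) If $u$ is a solution of \eqref{eq} which is continuous with values in $\mathcal O$, then $z=\Psi u$ satisfies, for each $k$,
\begin{equation}\label{NF}
\p_tz_k=i\omega(k)z_k+X_Z(z)_k.
\end{equation}
The converse holds for smooth $z$.
\end{prop}

Two lemmas precede the proof. We define series $h(\tau)$ and $\chi(\tau)$, $\tau\ge0$, by
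\begin{equation}\label{flow}
\p_\tau h=\{H_2+h,\chi\}=-\Pi h+\{h,\chi\},\qquad\chi=\frac{\Pi h}{i\Omega},\qquad h(0)=W.
\end{equation}
All degrees are at least three, so the bracket in degree $p$ involves only lower degrees. Thus \eqref{flow} is solved degree by degree.

\begin{lem}\label{lem_w}
Let $\bk'=(\bb,-k)\in\Gamma_q$ be non-resonant and let $(\ba,k)\in\Gamma_p$. Then
\[
\frac{w(\bk')}{|\Omega(\bk')|}\le\frac C{N_1(\bk')^2},\qquad q|k|\,w(\ba,k)\frac{w(\bk')}{|\Omega(\bk')|}\le\frac CL\,w(\ba,\bb).
\]
\end{lem}

\begin{proof}
Write $N_a'=N_a(\bk')$. We have $N_1(\ba,k)\le qN_1(\ba,\bb)$ and $N_1'\ge\max\{|k|,Lq^n\}$. In (B) the claims follow from $w/|\Omega|\le N_1^{-6}$.

In (A) we use the definition of $\Omega_0$ if $qN_4'>cN_3'$, and Lemma \ref{lem_phase} (i) otherwise. This gives
\[
w(\bk')/|\Omega(\bk')|\le C(N_1')^{-2}\min\{1,qB_q/N_3'\}.
\]
Put $B=B_{p+q-2}$ and $N=N_4(\ba,\bb)$. It remains to prove
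\[
M:=\frac{|k|}{(N_1')^2}\min\Big\{1,\frac{qB}{N_3'}\Big\}\min\Big\{1,\frac B{N_4(\ba,k)}\Big\}^2\le\frac q{B_q}\min\Big\{1,\frac BN\Big\}^2.
\]
This is clear if $N\le B$ or $N_4(\ba,k)\ge N$. Otherwise $\bb$ contains at least one of the four largest entries of $(\ba,\bb)$, so $N_1'\ge\max\{|k|,N\}$. Put $\mu=\min\{|k|,N\}$. If $\bb$ contains exactly one of them, then $N_4(\ba,k)\ge\mu$. If it contains more, then $N_3'\ge\mu$. In both cases
\[
M\le\frac{qB|k|}{\mu\max\{|k|,N\}^2}\le\frac{qB}{N^2}\le\frac q{B_q}\frac{B^2}{N^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem_flow}
Let $L$ be large enough.

(i) For all $\tau\ge0$,
\begin{equation}\label{hbound}
\|h(\tau)\|_{4\rho}+\int_0^\tau\|\Pi h\|_{4\rho}\,d\tau'\le\|W\|_{8\rho}.
\end{equation}

(ii) Let $\mathcal E$ be the set of tuples with $|\bm|\le M$ and length at most $p_0$, where $M,p_0\le\infty$. Let $v(\bm)$ be $1$ or $|\bm|$, and put $[f]_\rho=\sum\rho^p\sup_{\mathcal E\cap\Gamma_p}|f|/v$. If $\p_\tau f=\{f,\chi\}+e$ on $\mathcal E$, then
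\[
[f(\tau)]_\rho\le[f(0)]_{2\rho}+\int_0^\tau[e]_{2\rho}\,d\tau'.
\]
\end{lem}

\begin{proof}
We may truncate all sums at a finite degree. By \eqref{bracket} and Lemma \ref{lem_w}, with $\eta=C/L$,
\begin{equation}\label{dini}
\frac d{d\tau}|h|_p\le-|\Pi h|_p+\eta\sum_{p'+q-2=p}p'\,|h|_{p'}|\Pi h|_q
\end{equation}
for almost every $\tau$. Define $\varrho(\tau)$ by $\varrho\varrho'=-\eta\|\Pi h\|_\varrho$ and $\varrho(0)=8\rho$. When we differentiate $\|h\|_\varrho$, the terms containing $\varrho'$ absorb the sums in \eqref{dini}. Hence $\frac d{d\tau}\|h\|_\varrho\le-\|\Pi h\|_\varrho$. It follows that $\varrho^2\ge64\rho^2-2\eta\|W\|_{8\rho}\ge16\rho^2$, which proves (i).

For (ii), note that $|(\ba,k)|\le|(\ba,\bb)|$ and $q|k||\chi(\bb,-k)|\le\eta|\Pi h|_q$ in \eqref{bracket}. We repeat the computation with $\varrho(0)=2\rho$. By (i), $\varrho$ stays above $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_NF}]
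By \eqref{hbound}, $\int_0^\infty\|\{h,\chi\}\|_\rho\,d\tau\le C\|W\|_{8\rho}^2$. Hence $h(\tau)$ converges to a series $Z$ which satisfies (i).

The multiplier of $X_\chi$ is $\lesssim|\Pi h|_pN_1^{-1}$, and it vanishes unless $N_1\ge L$. For $\|z\|_{H^s}\le R+3$, Lemma \ref{lem_prod} and Young's inequality give
\begin{gather*}
\|X_\chi(z)\|_{H^s}+\|DX_\chi(z)\|_{H^s\to H^s}\le CL^{-1}\|\Pi h\|_\rho,\\
\|DX_\chi(z)\|_{H^{-s-1}\to H^{-s-1}}\le C\|\Pi h\|_\rho,\qquad\|X_\chi(z)\|_\gamma\le C\|\Pi h\|_\rho\|z\|_\gamma.
\end{gather*}
The right-hand sides are integrable in $\tau$. So the flow $\Psi^\tau$ of $-X_{\chi(\tau)}$ converges on $\mathcal O$ to a diffeomorphism $\Psi$ which satisfies (ii). By the variational equation, $D\Psi(u)$ extends to a bounded operator on $H^{-s-1}$, depending continuously on $u$.

Let $u$ be smooth and put $K=H_2+h$. The Jacobi identity gives $X_{\{K,\chi\}}=DX_KX_\chi-DX_\chi X_K$. Hence $V=X_K(\Psi^\tau u)-D\Psi^\tau(u)X_H(u)$ solves $\p_\tau V=-DX_\chi V$ with $V(0)=0$. Letting $\tau\to\infty$, we obtain
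\begin{equation}\label{conj}
D\Psi(u)(Au+X_W(u))=A\Psi u+X_Z(\Psi u).
\end{equation}
This proves (iii) and its converse for smooth solutions.

For a general solution, fix $k$ and put $f(u)=(\Psi u)_k$ and
\[
E(u)=(A\Psi u+X_Z(\Psi u))_k-Df(u)X_W(u).
\]
The function $E$ is continuous on $\mathcal O$ by Lemma \ref{lem_prod}. By \eqref{conj} and density, $f(e^{\xi A}u)-f(u)=\int_0^\xi E(e^{\xi'A}u)\,d\xi'$ for all $u\in\mathcal O$. By Duhamel's formula,
\[
u(t+\xi)-e^{\xi A}u(t)=\xi X_W(u(t))+o(\xi)\quad\text{in }H^{-s-1}.
\]
These two facts give $\frac d{dt}f(u)=E(u)+Df(u)X_W(u)$, which is \eqref{NF}.
\end{proof}

\section{cancellation properties}

In this section we examine the paired terms of $Z$. From now on, constants may depend on $L$. Put $I_l=|z_l|^2$ for $l\ge1$. Collecting the paired tuples with $N_1=l$, we write
\[
Z=\sum_lI_lG_l+Y.
\]
Here $G_l$ is a series in the modes $|k|\le l$, and $Y$ is supported on unpaired resonant tuples. Then \eqref{NF} reads
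\begin{equation}\label{NF2}
\p_tz_k=i\nu_kz_k+\cR_k,\qquad\nu_k=\omega(k)+kG_{|k|}(z),\qquad\cR=\sum_lI_lX_{G_l}+X_Y.
\end{equation}
The frequencies $\nu_k$ are real and odd in $k$, and
\begin{equation}\label{action}
\p_tI_k=\sum_lI_l\{I_k,G_l\}+\{I_k,Y\}.
\end{equation}
Note that $\{I_k,z^\bk\}$ equals $ikz^\bk$ times the number of entries $-k$ minus the number of entries $k$.

\begin{prop}\label{prop_A}
In setting (A), if $L$ is large enough, then for $\bm\in\Gamma_p$,
\[
|G_l(\bm)|\lesssim\rho^{-p}\min\{l^{n-3}N_1(\bm)^{-2},\ l^{n-5}N_1(\bm)\}.
\]
\end{prop}

\begin{prop}\label{prop_B}
In setting (B), put $F=\int_\T z^3\,dx$. There is a series $\tF$ with $|(\tF-F)(\bm)|\lesssim\e\rho^{-p}$ such that
\[
G_l=\e(l^d\tF+E_l),\qquad|E_l(\bm)|\lesssim\rho^{-p}l^{d-5}N_1(\bm)^8.
\]
\end{prop}

For the first proposition we need some smoothness of the symbols. Fix $l$, and let $\mathcal T$ be the set of tuples $(k_1,k_2,\bm)\in\Gamma_p$ with
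\[
\max\{|k_1-l|,|k_2+l|\}+|\bm|\le l^{2/3},\qquad2B_p\le l.
\]
On $\mathcal T$ put $\nabla f=f(k_1+1,k_2-1,\bm)-f(k_1,k_2,\bm)$, and put $\nabla f=0$ elsewhere.

\begin{lem}\label{lem_shift}
In setting (A), \eqref{hbound} remains true if $|f|_p$ is replaced by $|f|^+_p=|f|_p+l|\nabla f|_p$. The size of $L$ and the right-hand side are bounded uniformly in $l$. Moreover, $|\nabla\chi|\le Cl^{-3}|\Pi h|_p^+$.
\end{lem}

\begin{proof}
On $\mathcal T$ and on its shift, the entries of $\bm$ contribute $O(l^{2n/3})$ to $\Omega$. Since $2(n+1)/3<n-1$, \eqref{two} shows that such a tuple is resonant exactly when $k_1+k_2=0$. Thus $\nabla$ commutes with $\Pi$. On non-resonant tuples, $|\nabla\Omega|\le C|k_1+k_2|l^{n-2}\le C|\Omega|/l$. This gives the last claim.

Consider a term \eqref{bracket} of $\{h,\chi\}$ at a tuple of $\mathcal T$. If $k_1$ and $k_2$ belong to the same factor, then the tuple of that factor lies in $\mathcal T$ and is shifted, while $k$ and the other tuple are unchanged. Otherwise both tuples lie in $\mathcal T$ and are shifted, and $k$, which has size $l$, changes by one. A shift changes $w$, $|k|$ and $|\Omega|^{-1}$ in these terms by bounded factors. By the Leibniz rule and Lemma \ref{lem_w}, \eqref{dini} therefore holds for $|\cdot|_p^+$, with $C\eta$ in place of $\eta$. Also $|W|_p^+\le C$, because the symbols of $W$ are polynomials. So the proof of \eqref{hbound} applies.
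\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_A}]
The first bound follows from Proposition \ref{prop_NF} (i), since $N_4(l,-l,\bm)\gtrsim N_1(\bm)$. It implies the second bound outside the set
\[
\mathcal E=\{\bm:\ |\bm|\le l^{2/3},\ 2B_{p+2}\le l\}.
\]
On $\mathcal E$ put $G_l(\tau,\bm)=(p+2)(p+1)h(\tau,l,-l,\bm)$, so that $G_l(\tau)\to G_l$. The tuples $(l,-l,\bm)$ are resonant. So they are not damped in \eqref{flow}, and $\chi$ vanishes on them. Hence
\begin{equation}\label{Gflow}
\p_\tau G_l=\{G_l,\chi\}+e_l\quad\text{on }\mathcal E,
\end{equation}
where $e_l$ consists of the terms in which $l$ and $-l$ belong to different factors.

Exchanging $l$ and $-l$ groups these terms into couples. Let $\bm=(\ba,\bb)$ and $a=\sum\ba=-\sum\bb$. Up to a combinatorial factor, a couple equals
\[
(l-a)M(l-a)-(l+a)M(l),\qquad M(y)=h(y,-y-a,\ba)\,\chi(y+a,-y,\bb).
\]
For $y$ between $l-a$ and $l$, both tuples lie in $\mathcal T$. If $p'$ and $q$ are their lengths, then
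\[
|M(y)|+l|M(y+1)-M(y)|\le Cl^{n-5}|h|_{p'}^+|\Pi h|_q^+.
\]
So the couple is at most $C|a|l^{n-5}|h|_{p'}^+|\Pi h|_q^+$. With $v=|\bm|$, Lemma \ref{lem_shift} gives $\int[e_l]_{2\rho}\,d\tau\lesssim l^{n-5}$. Also $[G_l(0)]_{2\rho}\lesssim l^{n-5}$ by \eqref{W}. We conclude by Lemma \ref{lem_flow} (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_B}]
Solve $\p_\tau f=\{f,\chi\}$ with $f(0)=F$. By Lemma \ref{lem_flow} (ii) with $v=1$, applied to $f-F$, the symbols of $f$ converge to those of a series $\tF$ with $[\tF-F]_\rho\lesssim\e$.

Outside $\mathcal E$, the bound for $E_l$ follows from $|E_l|\lesssim\rho^{-p}l^d$. On $\mathcal E$, \eqref{Gflow} holds again, since $2n/3<n-3$. In each term of $e_l$ the three factors $k,h,\chi$ have orders $l,l^d,l^{-6}$. Hence $\int[e_l]_{2\rho}\,d\tau\lesssim\e^2l^{d-5}$. By \eqref{WB}, the symbol of $G_l(0)-\e l^dF$ is $O(\e l^{d/2}|\bm|^{d/2})=O(\e l^{d-5})$ on $\mathcal E$. Now apply Lemma \ref{lem_flow} (ii) to $G_l-\e l^df$.
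\end{proof}

\section{nonlinear estimates}

In this section we estimate the unpaired terms in setting (A).

\begin{lem}\label{lem_Y}
For $s\ge2$,
\[
\sum_{\Gamma_p}N_1^{4s+5-n}|Y(\bk)|\prod_a|f^a_{k_a}|\lesssim(2/\rho)^p\prod_a\|f^a\|_{H^s}.
\]
\end{lem}

\begin{proof}
Recall that $|Y|\lesssim\rho^{-p}N_1^{n-3}N_4^{-2}$. We normalize the functions in $l^2$ and assume, at a polynomial cost in $p$, that $|k_a|=N_a$ for $a\le5$. The multiplier is then $\lesssim\rho^{-p}(N_1/N_4)^{2s+2}\prod_{a\ge5}N_a^{-s}$. Fix $k_5,\dots,k_p$. It suffices to prove, for unit vectors $g^a\in l^2$, that
\begin{equation}\label{quad}
\sum_{k_1,\dots,k_4}(N_1/N_4)^{2s+2}\prod_{a\le4}|g^a_{k_a}|\lesssim N_5^{s-3/4},
\end{equation}
where the sum runs over unpaired resonant tuples. For these, Lemma \ref{lem_phase} (ii) gives $N_1/N_4\lesssim N_5^{1/(2j)}$. In particular $N_1\lesssim1$ if $p\le4$, so let $p\ge5$.

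In the region $N_1\le B_p+4pN_5$ we have $N_1/N_4\lesssim1$. The Schwarz inequality bounds the sum by $N_5$, which is enough.

In the remaining region, $|k_1+\dots+k_4|\le N_1/4$. Since $\sum_{a=2}^4(k_1+k_a)=2k_1+(k_1+\dots+k_4)$, we can divide the four entries into two couples whose sums both have absolute value at least $N_1/4$. Fix either couple. The other is $(k,\xi-k)$, with $\xi$ fixed and $|\xi|\sim N_1$. On $|k|\le4|\xi|$, the second derivative of $\omega(k)+\omega(\xi-k)$ has absolute value at least $c|\xi|^{n-2}$. Resonance requires
\[
|\Omega|\lesssim N_1^{n-1}/N_4\lesssim|\xi|^{n-2}N_5^{1/(2j)}.
\]
So there are $\lesssim N_5^{1/(4j)}$ choices of $k$. By the Schwarz inequality between the two couples, the sum in \eqref{quad} is $\lesssim N_5^{(s+5/4)/j}$. This is enough because $j\ge3$ and $s\ge2$.
\end{proof}

\section{main estimates}

We now prove the two estimates on which Theorem \ref{thm1} rests. For two solutions $z,z'$ and any quantity $f$, we write $\de f=f(z)-f(z')$.

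\begin{prop}\label{prop_main}
In setting (A), let $s$ and $R$ be as in Proposition \ref{prop_NF}. Let $z,z'\in C([-T,T]:H^s)$ solve \eqref{NF}, with $H^s$ norms at most $R+3$.

(i) For every weight $\gamma$, $\|z(t)\|_\gamma\le e^{C|t|}\|z(0)\|_\gamma$.

(ii) If $4s\ge3n-13$, then $\mathcal D(t)\le e^{C|t|}\mathcal D(0)$, where
\[
\mathcal D=\|\de z\|_{H^{s-n+4}}+\sum_ll^{n-5}|\de I_l|.
\]
\end{prop}

\begin{proof}
Note that $2s\ge n-3$.

(i) Since $\nu_k$ is real, it suffices to prove $\|\cR\|_\gamma\lesssim\|z\|_\gamma$. We move $\gamma$ to the largest input frequency. By the first bound of Proposition \ref{prop_A}, $\|X_{G_l}\|_\gamma\lesssim l^{n-3}\|z\|_\gamma$, and $\sum l^{n-3}I_l\lesssim1$. For $X_Y$ we use duality. Two of the functions are then only in $l^2$, so we need Lemma \ref{lem_Y} with the factor $N_1^{2s+1}$. This is allowed because $2s+1\le4s+5-n$.

(ii) Put $s'=s-n+4$, so that $s+s'\ge1$ and $s-s'\ge2$. Proposition \ref{prop_A} and Lemma \ref{lem_prod} give
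\[
|\de G_l|\lesssim l^{n-5}\mathcal D,\qquad\|X_{G_l}\|_{H^{s'}}\lesssim l^{n-5},\qquad\|\de X_{G_l}\|_{H^{s'}}\lesssim l^{n-3}\mathcal D.
\]
Lemma \ref{lem_Y}, again with the factor $N_1^{2s+1}$, gives $\|\de X_Y\|_{H^{s'}}\lesssim\mathcal D$. Therefore $\p_t\de z_k-i\nu_k\de z_k$ is $O(\mathcal D)$ in $H^{s'}$.

Next we bound $\sum k^{n-5}|\p_t\de I_k|$ by means of \eqref{action}. The sum over $k$ gives each monomial of $G_l$ or $Y$ a factor $\lesssim N_1^{n-4}$. There are three kinds of terms.

If $\de$ falls on $I_l$, the multiplier is $\lesssim l^{n-5}|\de I_l|N_1^{n-3}$. Lemma \ref{lem_prod} bounds the sum by $\mathcal D$.

If $\de$ falls on a monomial of $G_l$, then $N_1\le l$, and the multiplier is
\[
\lesssim I'_l\,l^{n-3}N_1^{n-6}\le l^{2s}I'_l\,N_1^{2n-9-2s}.
\]
Lemma \ref{lem_prod} applies because $2n-9-2s\le s+s'$.

If $\de$ falls on a monomial of $Y$, we use Lemma \ref{lem_Y} with the factor $N_1^{n-4}N_1^{s-s'}$. This is allowed because $2n-8\le4s+5-n$.

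The last two conditions are both equivalent to $4s\ge3n-13$. Gronwall's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Proposition \ref{prop_NF} in setting (A) with the index $j-1$. By Proposition \ref{prop_main} (i) and a continuity argument, there is $T=T(R)$ such that every solution in $C([-T,T]:H^{j-1})$ with $\|\vp\|_{H^{j-1}}<R$ stays in the ball of radius $R+1$. For every weight $\gamma$, it then satisfies
\begin{equation}\label{apriori}
\sup_{|t|\le T}\|u(t)\|_\gamma\le C\|\vp\|_\gamma.
\end{equation}

A compact subset of $H^s$ is bounded in $\|\cdot\|_\gamma$ for some weight with $\gamma(k)/|k|^s\to\infty$. So \eqref{apriori} proves the second statement of (i). With the equation and Ascoli's theorem, it also gives the following property.

\smallskip
$(*)$ \emph{Any sequence of solutions whose data converge in $\mathcal B$ has a subsequence which converges in $C([-T,T]:H^s)$ to a solution.}
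\smallskip

Let $\vp$ be smooth. The proof of Proposition \ref{prop_main} (i) applies equally to the Galerkin truncations of \eqref{NF} with datum $\Psi\vp$. A subsequence of their solutions converges to a smooth solution $z$ on $[-T,T]$, and $\Psi^{-1}z$ solves \eqref{eq}. Existence for all $\vp\in\mathcal B$ now follows from $(*)$.

The condition $s\ge(3j-5)/2$ is the same as $4s\ge3n-13$. Given two solutions with the same datum, apply Proposition \ref{prop_NF} with this $s$ and a radius larger than their $H^s$ norms. They coincide by Proposition \ref{prop_main} (ii). Continuous dependence follows from uniqueness and $(*)$. This proves (ii).

By $(*)$, the data whose set of solutions has diameter less than $1/N$ in $C([-T,T]:H^s)$ form an open subset of $\mathcal B$. By (i) and (ii), it contains the smooth data. Intersecting over $N$ and using $(*)$ once more, we obtain (iii).
\end{proof}

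\begin{proof}[Proof of Corollary \ref{cor}]
By interpolation, the integral of a monomial of $P$ with $p$ factors and $a$ derivatives is at most
\[
C\|u\|_{H^{a/2}}^2\|u_k\|_{l^1}^{p-2}\le C(\|u\|_{L^2})(1+\|u\|_{H^j})^{(a+p/2-1)/j}.
\]
The exponent is less than two, so $H$ and the $L^2$ norm control the $H^j$ norm. Hence Theorem \ref{thm1} and \eqref{apriori} can be iterated for smooth solutions with a uniform time step. For $\vp\in H^s$ we approximate by smooth data and use $(*)$ on successive intervals. The conserved quantities are continuous on $H^j$.
\end{proof}

\section{a chain of resonances}

In this section we construct and estimate the smooth solutions which lead to Theorem \ref{thm2}. Fix $\theta_0\in[0.62,5/8)$ with $2\theta_0>\theta$, and put $\sigma=\theta_0n$. Then
\begin{equation}\label{sigma}
2\sigma>n,\qquad4.9\sigma>3n,\qquad4\sigma>2.4n,\qquad2.9\sigma>1.6n,\qquad4\sigma<2.5n,
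\end{equation}
each with a margin proportional to $n$. In exponents, $O(1)$ denotes a quantity bounded by an absolute constant. We take $n$ so large that the margins absorb all such terms.

\subsection*{The equation}
Put $\alpha=2^{n-1}$, $\lambda=2\alpha-2$ and
\[
\bk(x)=(x+\alpha,\ -x+\alpha,\ 2x-1,\ -2x-1).
\]
The entries add up to $\lambda$. For odd $q$, the sum of their $q$-th powers is an even polynomial in $x$ of the form $2q(\alpha-2^{q-1})x^{q-1}+\cdots$. The displayed coefficient vanishes only for $q=n$. Solving a triangular system, we can choose $\omega(k)=k^n+\sum_{q<j}c_qk^{2q+1}$ so that
\begin{equation}\label{tuned}
\sum_{k\in\bk(x)}\omega(k)=-x^{d-2}\quad\text{for all }x.
\end{equation}
We take $W$ as in \eqref{WB}. Multiplying a solution by $\e^{1/3}$ gives a solution for \eqref{example}. We apply Proposition \ref{prop_NF} in setting (B), with $s=j-1$, $R=10$, and $L$ independent of $\e$.

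\subsection*{The data}
Put $\|z\|_{(a)}=\sup|k|^a|z_k|$. We fix a real trigonometric polynomial $\psi$ with $\|\psi\|_{(\sigma)}\le1$, $\psi_{-\lambda}>0$, $F(\psi)=0$ and
\[
g_1:=DF(\psi)A\psi>0,\qquad g_2:=DF(\psi)\big(AX_F(\psi)-DX_F(\psi)A\psi\big)\ne0.
\]
To find one, take $b>2\lambda$ with $\Omega_b=2\omega(b)-\omega(2b)\ne0$. Let the only nonzero coefficients be $\psi_{\pm b}=1$, $\psi_{\pm2b}=\pm i\eta$ and $\psi_{\pm\lambda}=|\eta|$. Then $F=0$, $g_1=6\eta\Omega_b$ and $g_2=36b\Omega_b+O(\eta)$. Choose $\eta$ small with the sign of $\Omega_b$, and multiply $\psi$ by a small positive number.

From now on, constants may depend on all these choices. There remain two parameters: first $\e$ is taken small, and then an integer $x_0$ is taken large. The symbol $o(1)$ refers to this limit and is uniform in all other variables. Put
\[
T=1/x_0,\qquad x_{r+1}=\lceil x_r^{1+4/n}\rceil,\qquad\bk^r=\bk(x_r),
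\]
\[
z^*=e^{\xi A}\psi+\sum_{r\ge0}\sum_{k\in\pm\bk^r}|k|^{-\sigma}e^{ikx}.
\]
We have $\tF(z^*)=F(e^{\xi A}\psi)+o(1)$ and $g_1\ne0$. By the intermediate value theorem, we can fix $\xi=o(1)$ with $\tF(z^*)=0$.

Given $r_*\ge1$ and $\vartheta\in\R$, delete from $z^*$ the terms with $r>r_*$, and multiply the coefficients at $\pm(x_{r_*}+\alpha)$ by $e^{\pm i\vartheta}$. Let $z$ be the smooth solution of \eqref{NF} with this datum, given by Corollary \ref{cor} and Proposition \ref{prop_NF}. It depends continuously on $\vartheta$. We call the entries of $\pm\bk^r$, $r\le r_*$, \emph{active}.

\subsection*{Rough bounds}
Put $\varpi(\bk)=\prod|k_a|^{-\sigma}$. We estimate series by their terms, using three facts about $\bk\in\Gamma_p$. We always have $N_2\gtrsim N_1$. If $\bk$ is paired, then $N_4\gtrsim N_3$. If $\bk$ is unpaired and resonant, then $N_4\gtrsim N_1^{1-1/n}$ by Lemma \ref{lem_phase}, so that
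\begin{equation}\label{varpi}
\varpi(\bk)\lesssim N_1^{-4\sigma+O(1)}\prod_{a\ge5}N_a^{-\sigma}.
\end{equation}
If $\|z\|_{(\sigma)}\le2$, summation over the five largest entries costs $N_1^{O(1)}$. Summation over the other entries costs $5^p$, which is absorbed by $\rho^{-p}$.

In this way we obtain
\begin{equation}\label{Rbound}
|\cR_k|\lesssim\e|k|^{n-3\sigma+O(1)}\le\e|k|^{-\sigma}.
\end{equation}
For the terms $I_lX_{G_l}$ we used that only $l\ge|k|$ contributes. By a continuity argument, $z$ exists on $[0,T]$, with $\|z\|_{(\sigma)}\le2$ and $\|\p_tz\|_{(\sigma-n)}\lesssim1$. Hence
\begin{equation}\label{close}
\|z(t)-\psi\|_{(\sigma-1)}=o(1)\quad\text{on }[0,T].
\end{equation}

Call a series \emph{tame} if its symbol is $\lesssim\rho^{-p}N_1^{O(1)}$. Here we also allow tuples whose sum is $-\lambda$. Since $2\sigma>n$, a tame series satisfies
\begin{equation}\label{tame}
\|f(z(t))\|_{C^1}+\|X_f(z)\|_{(\sigma-O(1))}\lesssim1,\qquad|Df(z)v|\lesssim\|v\|_{(\sigma-n-O(1))}.
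\end{equation}
The series $\tF$, $l^{5-d}E_l$ and $\e^{-1}l^{-d}G_l$ are uniformly tame. Put $\nu(\bk)=\sum\nu_{k_a}$. For non-resonant $\bk$ it follows that
\begin{equation}\label{nonstat}
|\nu(\bk)|\ge\tfrac12N_1^{n-3},\qquad|\p_t\nu(\bk)|\lesssim N_1^{n-3}.
\end{equation}
We will use the following consequence of integration by parts. If $\p_tf=i\nu f+e$ on $[0,t]$, where $t\le1$, $|\nu|\ge\Lambda$ and $|\p_t\nu|\le M\Lambda$ with $M\ge1$, then
\begin{equation}\label{ibp}
\Big|\int_0^tgf\,dt'\Big|\le\frac{CM}\Lambda\|g\|_{C^1}\big(\|f\|_{L^\infty}+\|e\|_{L^1}\big).
\end{equation}

\subsection*{The other resonances}
The next two lemmas will show that only the quadruples $\bk^r$ matter.

\begin{lem}\label{lem_arith}
Let $\bk$ be unpaired and resonant, with $N_5<N_1^{0.9}$. Suppose that three of its four largest entries are active. Then either $N_1\lesssim1$, or these four entries form one of the quadruples $\pm\bk^r$.
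\end{lem}

\begin{proof}
Let $N_1\ge Cp^C$ with $C$ large. Then $N_4\ge N_1^{1-2/n}$, so the three active entries belong to the same scale $x=x_r$. Write them as $k_a=e_ax+d_a$, $a=1,2,3$, where $e_a\in\{\pm1,\pm2\}$ and $|d_a|e_a^{n-1}=\alpha$. The fourth entry is $k_4=-(e_1+e_2+e_3)x+O(x^{0.95})$, and
\begin{equation}\label{four}
\omega(k_1)+\dots+\omega(k_4)=O(x^{n-3}).
\end{equation}
The leading order gives $e_1^n+e_2^n+e_3^n=(e_1+e_2+e_3)^n$. By inspection, two of the $e_a$ are opposite, say $e_2=-e_1$. Then $d_2=\pm d_1$. By \eqref{two} and \eqref{four}, $k_4=-e_3x+d_4$ with $|d_4|\le C$. Expanding \eqref{four}, we find
\[
n\big\{(d_1+d_2)e_1^{n-1}+(d_3+d_4)e_3^{n-1}\big\}x^{n-1}+\binom n2(d_3^2-d_4^2)(e_3x)^{n-2}=O(x^{n-3}).
\]
Both coefficients are bounded integers, so they vanish. One possibility is $d_2=-d_1$ and $d_4=-d_3$, and then $\bk$ is paired. The other is that $d_1=d_2$ and $d_3=d_4$ have opposite signs. Then $\bk$ is paired if $|e_1|=|e_3|$, and otherwise the entries form $\pm\bk^r$.
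\end{proof}

Tuples with $N_1\lesssim1$ are harmless in all estimates below, and we do not mention them again.

\begin{lem}\label{lem_inactive}
If $k$ is not active, then $|z_k(t)|\lesssim|k|^{-\sigma-0.6n}$ on $[0,T]$.
\end{lem}

\begin{proof}
Let $U(t)$ be the supremum of $|k|^{\sigma+0.6n}|z_k(t)|$ over inactive $k$. It is finite since $z$ is smooth, and $U(0)\lesssim1$. By Gronwall's inequality, it suffices to show
\[
\Big|\int_0^te^{-i\int_0^{t'}\nu_k}\,\cR_k\,dt'\Big|\lesssim|k|^{-\sigma-0.6n}\Big(1+\int_0^tU\,dt'\Big).
\]
Each term of $\cR_k$ comes from a tuple with an entry $-k$. The product of the other modes is controlled by $|k|^\sigma\varpi$.

Consider a tuple $\bm$ of $G_l$. By \eqref{Rbound}, $\sum l^{d+1}\|I_l\|_{C^1}\lesssim1$. If $\bm$ is non-resonant, we use \eqref{nonstat} and \eqref{ibp} with $g=I_l$ and $\nu=\nu(\bm)$. These terms add up to $O(|k|^{-\sigma-n+O(1)})$. If $\bm$ is resonant and unpaired, or paired with $|k|\le N_3$, the rough bounds give $|k|^{-3\sigma+O(1)}$. If $\bm$ is paired with $|k|=N_1$, the term contains the factor $z_k$. These terms contribute $O(|z_k|)$ to $\cR_k$.

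Consider next a tuple of $Y$. Its term is $\lesssim|k|^\sigma N_1^n\varpi$. If $N_5\ge N_1^{0.9}$ or $|k|\le N_5$, then \eqref{varpi} gives $|k|^{n-3.9\sigma+O(1)}$, which suffices by \eqref{sigma}. Otherwise the inactive entry $-k$ is among the four largest. By Lemma \ref{lem_arith}, so is a second inactive entry. These terms contribute $O(|k|^{n-3\sigma-0.6n+O(1)}U)$.
\end{proof}

\subsection*{The jumps}
Let $Y_r(z)z^{\bk^r}$ be the sum of the terms of $Y$ whose four largest entries form $\bk^r$ and which satisfy $N_5<N_1^{0.9}$. Then $\e^{-1}x_r^{-d}Y_r$ is tame.

The tuple $(\bk^r,-\lambda)$ is resonant by \eqref{tuned}. The coefficient of its monomial in $W$ is
\[
3\e(-1)^{d/2}\Big\{\Big(\sum k_a^{d/2}\Big)^2-\sum k_a^d\Big\}=\e x_r^d(b_0+o(1)).
\]
Here $b_0=6(1+2^d)$ if $d/2$ is odd, and $b_0=12(1+2^{d/2})^2-6(1+2^d)$ if $d/2$ is even. In both cases $b_0>0$. By Proposition \ref{prop_NF} (i) and \eqref{close},
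\begin{equation}\label{Yr}
Y_r(z(t))=\e x_r^d(b_0\psi_{-\lambda}+o(1)).
\end{equation}
For $r\le r_*$ we put
\[
\beta_r=\sum_{k\in\bk^r}k^{d+1},\qquad\phi_r(t)=\int_0^t\nu(\bk^r)\,dt',\qquad Q_r(t)=2\e\beta_r\operatorname{Im}\int_0^tY_rz^{\bk^r}dt',
\]
except that we add $\vartheta$ to $\phi_{r_*}$. Note that $\beta_r>0$ and $\beta_r\sim x_r^d$, since $\alpha>2^d$. For $k\in\bk^r$, the term $Y_rz^{\bk^r}$ and its conjugate contribute exactly
\begin{equation}\label{contrib}
kQ_r(t)/(\e\beta_r)
\end{equation}
to $I_{|k|}(t)-I_{|k|}(0)$ in \eqref{action}. So they contribute $Q_r$ to $\e\sum l^dI_l$.

\begin{lem}\label{lem_jump}
On $[0,T]$ we have $\p_t^2\phi_r=\e\beta_r(g_1+o(1))$ and $\p_t\phi_r(0)=-x_r^{d-2}(1+o(1))$. Hence $\phi_r$ attains its minimum $\Theta_r$ at a time
\[
t_r=(1+o(1))\frac{x_r^{d-2}}{\e\beta_rg_1}\sim\frac1{\e x_r^2}.
\]
There are numbers $\kappa_r\sim\e^{3/2}x_r^{3d/2-4\sigma}$, independent of $\vartheta$ and $r_*$, such that
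\begin{gather*}
|Q_r|\lesssim\kappa_r,\qquad\int_0^{t_r}|Q_r|\,dt\le\kappa_rx_r^{-d/3},\\
Q_r(t)=\kappa_r\big(\sin(\Theta_r+\pi/4)+o(1)\big)\quad\text{for }2t_r\le t\le T.
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{tuned} and Proposition \ref{prop_B},
\begin{equation}\label{phi}
\p_t\phi_r=-x_r^{d-2}+\e\beta_r\tF(z)+\e x_r^{d-4}f_r(z)
\end{equation}
with uniformly tame series $f_r$. Since $\tF(z^*)=0$, \eqref{tame} gives $\tF(z(0))=O(x_{r_*}^{-n})$. By \eqref{close} and dominated convergence, $\p_t\tF(z)=g_1+o(1)$. This proves the claims on $\phi_r$.

By \eqref{Rbound}, \eqref{tame} and \eqref{Yr},
\[
Y_rz^{\bk^r}=\e x_r^db_0\psi_{-\lambda}\varpi(\bk^r)\,a(t)e^{i\phi_r(t)},\qquad a=1+o(1),\quad|\p_ta|\lesssim1.
\]
Put $\Lambda=\e\beta_rg_1$. Since $\p_t\phi_r$ is monotone, the integral of $ae^{i\phi_r}$ over an interval at distance at least $M\Lambda^{-1/2}$ from $t_r$ is $O(M^{-1}\Lambda^{-1/2})$. This gives $|Q_r|\lesssim\kappa_r$. It also gives $|Q_r(t)|\lesssim\kappa_r\Lambda^{-1/2}(t_r-t)^{-1}$ for $t<t_r$, and hence the integral bound.

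For fixed $M$ and $|y|\le M$ we have $\phi_r(t_r+\Lambda^{-1/2}y)=\Theta_r+y^2/2+o(1)$. Letting $M\to\infty$, we obtain for $t\ge2t_r$
\[
\int_0^tae^{i\phi_r}dt'=(2\pi/\Lambda)^{1/2}\big(e^{i\Theta_r+i\pi/4}+o(1)\big).\qedhere
\]
\end{proof}

\subsection*{Differences}
Let $z,z'$ correspond to the same $r_*$ and to two values of $\vartheta$, and let $\bar t\le T$. With $L^1=L^1(0,\bar t)$, we put
\begin{gather*}
J=\e\sum_ll^d\de I_l,\qquad S=\e\sum_ll^{d-5}|\de I_l|,\\
\Delta=\sup_{[0,\bar t]}\|\de z\|_{(\sigma-n)},\qquad V=\Delta+\|J\|_{L^1}+\|S\|_{L^1}.
\end{gather*}

\begin{lem}\label{lem_diff}
The following hold on $[0,\bar t]$.

(i) $|\p_t\de z_k-i\nu_k\de z_k-JX_{\tF}(z)_k|\lesssim(S+\e\Delta)|k|^{n-\sigma}$.

(ii) $|J-\sum_r\de Q_r|\lesssim\e V$ and $S\lesssim\sum_rx_r^{-4}|\de Q_r|+\e V$.

(iii) If $\bar t\le t_r/3$, then $|\de Q_r|\lesssim\e x_r^{-1}V$.
\end{lem}

\begin{proof}
(i) By \eqref{tame}, $|\de\nu_k|\lesssim\e|k|^n\Delta$. By Proposition \ref{prop_B},
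\begin{equation}\label{sumG}
\sum_l\de I_l\,G_l=J\tF+S\times(\text{a tame series}).
\end{equation}
Taking the difference of a monomial multiplies its rough bound by $N_1^n\Delta$. As in \eqref{Rbound}, the $k$-th component of $\sum I_l'\de X_{G_l}+\de X_Y$ is therefore $\lesssim\e\Delta|k|^{2n-3\sigma+O(1)}\le\e\Delta|k|^{n-\sigma}$. This proves (i).

By (i) and \eqref{Rbound}, for any tuple the function $f=\de z^\bk$ satisfies $\p_tf=i\nu(\bk)f+e$ with
\[
\|f\|_{L^\infty}+\|e\|_{L^1}\lesssim2^pN_1^n\varpi(\bk)V.
\]
If $|\nu(\bk)|\gtrsim N_1^{n-O(1)}$ on $[0,\bar t]$, then \eqref{ibp} gives
\begin{equation}\label{osc}
\Big|\int_0^tg\,\de z^\bk\,dt'\Big|\lesssim2^p\|g\|_{C^1}N_1^{O(1)}\varpi(\bk)V.
\end{equation}

(ii) We integrate \eqref{action}, noting that $\de I_k(0)=0$. It suffices to show that all terms other than \eqref{contrib} contribute $O(V)$ to $\sum_kk^d|\de I_k|$. The sum over $k$ gives each monomial a factor $\lesssim N_1^n$. For a paired tuple the factor is $\lesssim N_3^n$.

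By \eqref{sumG}, the terms $\de I_l\{I_k,G_l\}$ contribute at most $V$ times a sum of terms $N_1^{n+O(1)}\varpi$. This sum converges.

In the terms $I_l'\de\{I_k,G_l\}$ we use $\sum l^d\|I_l'\|_{C^1}\lesssim1$. A non-resonant tuple contributes $N_1^{n+O(1)}\varpi V$, by \eqref{osc}. An unpaired resonant tuple contributes $N_1^{2n}\varpi\Delta$, and a paired tuple contributes $N_1^nN_3^n\varpi\Delta$. All three are summable because $2\sigma>n$.

A tuple of $Y$ contributes at most $N_1^{3n}\varpi\Delta$. If $N_5\ge N_1^{0.9}$, this is summable because $4.9\sigma>3n$. If two of the four largest entries are inactive, then $\de$ misses at least one of them. Lemma \ref{lem_inactive} gains $N_1^{-0.6n+O(1)}$, which suffices because $4\sigma>2.4n$. The contribution to the actions $I_k$ with $k\le N_5$ is at most $N_5^nN_1^{2n}\varpi\Delta$, which is summable because $5\sigma>3n$. By Lemma \ref{lem_arith}, only the terms \eqref{contrib} remain.

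(iii) We write $\de(Y_rz^{\bk^r})=\de Y_r\,z^{\bk^r}+Y_r(z')\de z^{\bk^r}$. For the first term we use \eqref{tame}. For the second we use \eqref{osc}, since $|\nu(\bk^r)|\ge x_r^{d-2}/2$ on $[0,t_r/3]$. Both contribute $O(\e x_r^{2n-4\sigma+O(1)}V)$ to $\de Q_r$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

The key step is that opposite jumps at one scale cause a large change of phase at the next lower scale.

\begin{prop}\label{prop_step}
Let $1\le r\le r_*$. Suppose that $\sin(\Theta_r+\pi/4)$ equals $1$ for $z$ and $-1$ for $z'$. Then
\[
|\de\Theta_{r-1}|\ge2\pi,\qquad\sup_{[0,T]}|\de\tF|\gtrsim\kappa_r\e^{-2}x_{r-1}^{-4}.
\]
\end{prop}

\begin{proof}
Put $\kappa=\kappa_r$, and let $\bar t$ be the smaller of the two times $t_{r-1}$ of $z$ and $z'$. Then $t_r=o(\bar t)$, and $\bar t=o(t_{r'})$ for $r'\le r-2$. Also $\kappa_{r-1}\le x_r^{O(1)}\kappa$, $\sum_{r'>r}\kappa_{r'}=o(\kappa)$, $\kappa=o(\bar t)$ and $x_r^{-4}\le\e\bar t$. Since $4\sigma<2.5n$,
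\begin{equation}\label{initial}
\|\de z(0)\|_{(\sigma-n)}\lesssim x_r^{-n}\le\e\kappa\bar t^2.
\end{equation}

First we determine $J$. By Lemma \ref{lem_diff} (iii) and Lemma \ref{lem_jump},
\begin{gather*}
\sum_{r'\le r-2}|\de Q_{r'}|\lesssim\e V,\qquad\|\de Q_{r-1}\|_{L^1}\le\e\kappa\bar t^2,\\
\|\de Q_r-2\kappa\|_{L^1}=o(\kappa\bar t),\qquad\sum_{r'>r}|\de Q_{r'}|=o(\kappa).
\end{gather*}
Lemma \ref{lem_diff} (ii) now gives
\[
\|J-2\kappa\|_{L^1}\le o(\kappa\bar t)+C\e\bar tV,\qquad\|S\|_{L^1}\lesssim\e\kappa\bar t^2+\e\bar tV.
\]
Lemma \ref{lem_diff} (i) and \eqref{initial} give $\Delta\lesssim\e\kappa\bar t^2+\|J\|_{L^1}+\|S\|_{L^1}$. Hence
\begin{equation}\label{JSV}
V\lesssim\kappa\bar t,\qquad\|S\|_{L^1}\lesssim\e\kappa\bar t^2,\qquad\|J-2\kappa\|_{L^1}=o(\kappa\bar t).
\end{equation}

Next we compute $\de\tF$. Let $\mathcal U(t,t')$ multiply the $k$-th coefficient by $\exp(i\int_{t'}^t\nu_k)$. By Lemma \ref{lem_diff} (i), \eqref{initial} and \eqref{JSV},
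\[
\de z(t)=\int_0^tJ(t')\,\mathcal U(t,t')X_{\tF}(z(t'))\,dt'+O(\e\kappa\bar t^2)\quad\text{in }\|\cdot\|_{(\sigma-n)}.
\]
We apply the functional $\ell_t=\int_0^1D\tF(z'(t)+y\,\de z(t))\,dy$. By \eqref{tame},
\[
\de\tF(t)=\int_0^tJ(t')\mathcal K(t,t')\,dt'+O(\e\kappa\bar t^2),\qquad\mathcal K(t,t')=\ell_t\big(\mathcal U(t,t')X_{\tF}(z(t'))\big).
\]
Since $D\tF(z)X_{\tF}(z)=0$, we have $\mathcal K(t,t)=O(\Delta)=o(\bar t)$. Moreover,
\[
\p_{t'}\mathcal K=\ell_t\Big(\mathcal U(t,t')\big(DX_{\tF}(z)\p_{t'}z-i\nu X_{\tF}(z)\big)\Big).
\]
This is a sum over $k$ of terms bounded by $C|k|^{n-2\sigma+O(1)}$. For fixed $k$, the multiplier of $\mathcal U$ is $1+o(1)$. By \eqref{close}, Proposition \ref{prop_B} and dominated convergence, $\p_{t'}\mathcal K=-g_2+o(1)$. Therefore $\mathcal K=g_2(t-t')+o(\bar t)$, and \eqref{JSV} gives
\[
\de\tF(t)=g_2\kappa t^2+o(\kappa\bar t^2),\qquad0\le t\le\bar t.
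\]
This proves the second claim.

Finally, by \eqref{phi}, \eqref{tame} and \eqref{JSV},
\begin{equation}\label{final}
\de\phi_{r-1}(\bar t)=\e\beta_{r-1}\kappa\bar t^3\big(g_2/3+o(1)\big).
\end{equation}
At time $\bar t$, the derivative $\p_t\phi_{r-1}$ vanishes for one of the two solutions. For the other it is $O(\e\beta_{r-1}\Delta)$. By Lemma \ref{lem_jump}, $\phi_{r-1}(\bar t)-\Theta_{r-1}=O(\e\beta_{r-1}\Delta^2)$ for both. Since $\Delta^2=o(\kappa\bar t^3)$, \eqref{final} also holds for $\de\Theta_{r-1}$. Its size is at least $x_r^{2.5n-4\sigma-O(1)}$, which is large by \eqref{sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\e$ and $x_0$ for which the preceding statements hold, and let $r_*\ge1$. Each $\Theta_r=\min_{[0,T]}\phi_r$ is a continuous function of $\vartheta$. The values $\vartheta=0$ and $\vartheta=2\pi$ give the same solution, so their values of $\Theta_{r_*}$ differ by $2\pi$.

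If the range of $\Theta_r$ contains an interval of length $2\pi$, then two values of $\vartheta$ satisfy the hypothesis of Proposition \ref{prop_step}. So the range of $\Theta_{r-1}$ also contains such an interval. By induction we reach $r=1$. We obtain two solutions $z,z'$ with
\begin{equation}\label{sep}
\sup_{[0,T]}|\tF(z)-\tF(z')|\ge c_*>0,
\end{equation}
where $c_*$ does not depend on $r_*$.

By Corollary \ref{cor}, $\Psi^{-1}z$ and $\Psi^{-1}z'$ extend to global smooth solutions of \eqref{eq}. Their data are bounded in $H^{\sigma-1}$, and both converge to $\Psi^{-1}z^*$ in $H^{j-1}$ as $r_*\to\infty$. By the conservation laws and \eqref{apriori}, the solutions are bounded in $H^{\sigma-1}$ on each bounded time interval. Since $j\le\theta j<\sigma-1$, along a subsequence they converge in $H^{\theta j}$, locally uniformly in time. The two limits are global solutions with the datum $\Psi^{-1}z^*$. They are different by \eqref{sep} and the continuity of $\tF\circ\Psi$. Multiplying them by $\e^{1/3}$ completes the proof.
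\end{proof}

\end{document}
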